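\documentclass[english,twocolumn]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\usepackage{babel}

\begin{document}
\title{Cancellation of collisional band relaxation for fermions in an orbital optical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Binary collisions limit the lifetime of fermionic spin mixtures in higher Bloch bands of lattices with tubular sites. The established remedy keeps most atoms out of the $p$-orbitals. Here it is shown that the relaxation amplitude can be cancelled for strongly interacting atoms that reside entirely in $p$-orbitals and move freely along the tubes. Flattening the wells with the second harmonic of the lattice light leaves a single inelastic channel. For an isolated deep tube and a given collision energy, the amplitude of this channel is proved to vanish exactly at a finite scattering length, with all transverse modes and all orders of the interaction included. Elastic scattering at low energy remains unitarity limited. The position and width $w$ of the zero are obtained in closed form in the deep lattice limit. For a degenerate gas with Fermi energy $E_F\ll w$, the two-body lifetime grows by the factor $(175/38)(w/E_F)^2$. A leading-order estimate for $^{40}$K gives an increase from $0.15\,$s to nearly $30\,$s.
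\end{abstract}

\maketitle

Fermionic atoms in higher bands of optical lattices combine spin, orbital degeneracy and tunable interactions, and thus offer access to the physics of transition-metal compounds \cite{Koc:16,Li:16}. Recent proposals range from double-exchange ferromagnetism \cite{Sun:26} to the Emery model \cite{McC:26}. If the lowest band is left empty, collisions return the atoms to it. Hachmann \emph{et al.} \cite{Hac:21} prepared $^{40}$K in the second band of a chequerboard lattice of tubes. They found a lifetime of $16\,$s for a single spin component, but only about one second for a weakly interacting mixture. For Feshbach dimers in the same band, about $100\,$ms were later reached at the onset of unitarity \cite{Kie:23}. Strongly interacting molecules in the $D$-band of a one-dimensional lattice decay within milliseconds \cite{Wei:24}.

Several protection mechanisms are known. Relaxation can be forbidden by energy conservation \cite{Isa:05,Mue:07,Sto:08,Cha:09}, which fails if a free axis can absorb the released energy. The atoms can be stored mainly in the $s$-orbitals of shallow wells \cite{Koc:16,Pau:13,Sha:20}. This yields the suppression factor $\eta\approx10^{-2}$ of Ref.~\cite{Hac:21}, at the price of a small $p$-orbital population. Finally, decay paths can interfere in a chiral Bose condensate \cite{Nus:20}, which relies on its coherence. None of these protects fermions that fully occupy the $p$-orbitals of a tube.

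In this work such a protection is derived. It rests on a Fano zero \cite{Fan:61}, an effect known to suppress inelastic collisions in free space \cite{Hut:09,Jie:16}. We show that the transverse motion in a tube supplies the required closed channel, and that the wells can be shaped such that one zero removes all two-body relaxation from the $p$-shell. Anharmonicity is essential here, in contrast to earlier studies of mode-changing collisions in harmonic waveguides \cite{Moo:04,Hes:15}. The results are analytical, and no measured or simulated lifetime is reported.

We start from the lattice of Ref.~\cite{Hac:21}, with equal depths of all wells and $k=2\pi/\lambda$. Two interfering standing waves of wavelength $\lambda/2$ are added, which are repulsive for potassium if $\lambda=1064\,$nm:
\begin{align}
V&=-V_0(\cos^2kx+\cos^2ky)+V_2(\cos2kx+\cos2ky)^2\nonumber\\
&=U(\sigma+b\,\sigma^2)+\text{const}.
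\label{eq:V}
\end{align}
Here $\sigma=\sin^2kx+\sin^2ky$, $U=V_0-8V_2$ and $b=4V_2/U$. The motion along $z$ is free. With $E_{\rm rec}=\hbar^2k^2/2m$, the wells have the frequency $\hbar\omega=2\sqrt{UE_{\rm rec}}$ and the size $\ell=\sqrt{\hbar/m\omega}$. Unless units are displayed, $\hbar=m=\omega=1$. The deep lattice limit is $\alpha\equiv\sqrt{E_{\rm rec}/U}\to0$ at fixed $b$.

Consider first an isolated tube. It supports an $s$-orbital, two $p$-orbitals, and three orbitals $d_0,d_1,d_2$ with the symmetries of $x^2+y^2$, $x^2-y^2$ and $xy$. The process $pp\to sd_j$ costs the energy $\delta_j=E_s+E_{d_j}-2E_p$, with \cite{SM}
\begin{equation}
(\delta_0,\delta_1,\delta_2)=\big[(4b-1,\;2b-1,\;2b)+O(\alpha)\big]E_{\rm rec}.
\label{eq:delta}
\end{equation}
In a sinusoidal lattice ($b=0$) none of these processes is forbidden. We choose $b>1/2$, that is, $V_0/16<V_2<V_0/8$. All three are then closed for collision energies $\varepsilon=q^2<\delta_1$, where $q$ is the relative axial momentum.

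The atoms interact through a zero-range potential with scattering length $a$. It acts only on spin singlets with even axial motion and one of the orbital states
\begin{equation}
\frac{p_xp_x+p_yp_y}{\sqrt2},\quad
\frac{p_xp_x-p_yp_y}{\sqrt2},\quad
\frac{p_xp_y+p_yp_x}{\sqrt2}.
\label{eq:pairs}
\end{equation}
These belong to the representations $A_1$, $B_1$ and $B_2$ of the point group $C_{4v}$. Parity excludes $pp\to sp$, and the state $ss$ has $A_1$ symmetry. Collisions in the $B$ sectors are therefore elastic for every $a$. The only remaining loss is $pp\to ss$ in the $A_1$ sector, which converts the orbital energy into a relative axial momentum $Q\simeq\sqrt2$.

In this sector all higher transverse modes can be eliminated exactly \cite{SM}. Let $\psi_s,\psi_p,\psi_d$ be the amplitudes of the channels $ss$, $pp$, $sd_0$ at zero axial separation, and let $\kappa=\sqrt{\delta_0-\varepsilon}$. For an incident wave $\cos qz$,
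\begin{equation}
\big[R+\mathrm{diag}(-iQ,-iq,\kappa)\big]
\begin{pmatrix}\psi_s\\ \psi_p\\ \psi_d\end{pmatrix}
=\begin{pmatrix}0\\-iq\\0\end{pmatrix},
\label{eq:three}
\end{equation}
where $R(a,\varepsilon)$ is a real symmetric matrix. The first and third rows give $\psi_s=-\psi_pN/D$, with
\begin{align}
N&=R_{sp}(\kappa+R_{dd})-R_{sd}R_{dp},\label{eq:N}\\
D&=(R_{ss}-iQ)(\kappa+R_{dd})-R_{sd}^2.\nonumber
\end{align}
The second row gives $\psi_p=q/(q+iG)$, where $G=\sum_nR_{pn}\psi_n/\psi_p$ is half the effective one-dimensional coupling constant. The ratio of outgoing $ss$ flux to incident flux is the relaxation probability
\begin{equation}
P=\frac{4Q}{q}|\psi_s|^2=\frac{4qQ\,N^2}{|D|^2\,|q+iG|^2}.
\label{eq:P}
\end{equation}
Since $N$ is real, one control parameter suffices to make it vanish.

This leads to the central result, proved in Ref.~\cite{SM}. \emph{Let $b>1/2$ and let $\alpha$ be sufficiently small. For every energy $0<\varepsilon_*<\delta_1$ there is a scattering length $a_*<0$ at which two atoms colliding with this energy in an isolated tube stay in the $p$-shell with probability one, whatever their spin and $p$-orbital state. With $\kappa_*^2=(\delta_0-\varepsilon_*)/\hbar\omega$ and Riemann's zeta function,}
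\begin{equation}
\frac{\ell}{a_*}=-\frac1{\kappa_*}-\frac{\zeta(1/2)}{\sqrt2}+o(1)
\qquad(\alpha\to0).
\label{eq:magic}
\end{equation}
At this point a confinement-induced dimer of the closed $sd_0$ channel lies at the collision energy. It acquires the amplitude $\psi_d\simeq-\psi_p$, and its decay into $ss$ cancels that of the incident pair. The elastic interaction survives, with $G\simeq-\kappa_*$. For $q\ll\kappa_*$ the reflection probability $G^2/(q^2+G^2)$ approaches one, which is the unitarity limit in one dimension. The same holds in the two $B$ sectors.

For $a=a_*$ and $|\varepsilon-\varepsilon_*|\lesssim w$, Eq.~(\ref{eq:P}) becomes
\begin{gather}
P\simeq\sqrt2\,q\,\frac{\kappa_*^2}{q^2+\kappa_*^2}\,\eta(\varepsilon),\label{eq:line}\\
\eta(\varepsilon)=\frac{(\varepsilon-\varepsilon_*)^2}{(\varepsilon-\varepsilon_*)^2+w^2},
\qquad w=\frac{\kappa_*^3}{\sqrt2}\,\hbar\omega.\nonumber
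\end{gather}
The function $\eta(\varepsilon)$ takes over the role of the suppression factor of Ref.~\cite{Hac:21}. It reaches zero at a $p$-orbital fraction of one. Its width is set by the anharmonicity and involves no tunneling exponential. Far from the zero, strongly interacting atoms with $q\ll|a|\ll1$ relax with $P\simeq\sqrt2\,q$, which serves as the reference value.

We now turn to a degenerate gas with $n$ atoms per unit length and an incoherent, balanced population of the four spin-orbital states. In the strongly interacting regime its Fermi energy is $E_F=(\pi\hbar n)^2/2m$. For $E_F\ll w$ the best choice is $\varepsilon_*=\tfrac45E_F$. The initial two-body decay times without and with the cancellation are then \cite{SM}
\begin{equation}
\tau_0=\frac{12\pi}{\omega}\Big(\frac{\hbar\omega}{E_F}\Big)^{3/2},
\qquad
\tau=\frac{175}{38}\Big(\frac{w}{E_F}\Big)^2\tau_0 .
\label{eq:tau}
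\end{equation}
The loss rate per atom thus scales as $n^7$ instead of $n^3$.

As an illustration, take $^{40}$K with $\omega=2\pi\times40\,$kHz, so that $\ell=80\,$nm. We assume $\kappa_*^2=0.2$. For comparison, $\delta_0/(E_p-E_s)$ reaches $0.36$ in the quartic wells of a deep lattice with $V_2=V_0/8$ \cite{Bel:70}. Equations~(\ref{eq:magic}) and (\ref{eq:line}) give $a_*\approx-1250$ Bohr radii and $w\approx k_B\times120\,$nK. This scattering length is found about $1\,$G above the Feshbach resonance used in Ref.~\cite{Kie:23}. For $E_F=0.01\,\hbar\omega\approx k_B\times19\,$nK, or $n\approx0.6\,\mu\text{m}^{-1}$, one obtains $\tau_0\approx0.15\,$s and $\tau\approx28\,$s. Binary collisions would then be less restrictive than the technical heating that limits the spin-polarized gas of Ref.~\cite{Hac:21}, although at a density several times lower than in that experiment. These numbers extrapolate leading-order formulas to a finite anharmonicity. At laboratory depths the corrections to Eq.~(\ref{eq:delta}) are sizeable, so the $\delta_j$ should be taken from a band calculation and $a_*$ from the exact condition $N=0$.

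Two further processes are estimated only in order of magnitude. First, tunneling between tubes with amplitude $t$ perturbs the cancellation. Since the relaxation amplitude vanishes at $t=0$, the residual suppression factor is of order $(t/\hbar\omega)^2$, up to powers of $\alpha$, for all quasi-momenta \cite{SM}. The corresponding rate scale $\omega n\ell\,(t/\hbar\omega)^2$ is $10^{-2}\,\text{s}^{-1}$ in the example if $t=h\times40\,$Hz. Second, three atoms can recombine into a dimer. The one-dimensional threshold law, a probability proportional to $q^6$ \cite{Meh:07}, suggests a rate of order $n^8/\kappa_*^6$. This is one power of $n\ell$ below $1/\tau$, but its prefactor is not calculated here.

In summary, two-body relaxation of fermions in the $p$-orbitals of a tube can be cancelled exactly at a chosen collision energy, and strongly reduced for an entire Fermi sea. The full orbital population, the free axial motion and strong elastic scattering are all retained. The scheme requires a second lattice colour and a magnetic Feshbach resonance, and it should be useful for studies of orbital magnetism in strongly interacting Fermi gases.

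\section*{Supplemental Material}

\subsection{General considerations}
An isolated tube is defined by the potential of one lattice cell, continued outwards from the barrier tops:
\begin{equation*}
W(\bm\rho)=\frac{\sigma+b\sigma^2}{2\alpha},\qquad
\sigma=S(\sqrt\alpha\,x)+S(\sqrt\alpha\,y).
\end{equation*}
Here $S(\theta)=\sin^2\theta$ for $|\theta|\le\pi/2$ and $S=1$ otherwise. Since $0\le\theta^2-S\le\theta^4/3$,
\begin{equation}
W\ge0,\qquad |W-\rho^2/2|\le C\alpha\rho^4 .
\label{eq:Wbound}
\end{equation}
Throughout, $C$ denotes constants that depend only on $b$.

We use the standard harmonic approximation \cite{Sim:83}. As $\alpha\to0$, the low-lying levels and orbitals follow Rayleigh-Schr\"odinger perturbation theory around the oscillator, in the asymptotic sense. The orbitals and their derivatives up to second order decay exponentially, uniformly in $\alpha$.

\subsection{Level structure of the flattened wells}
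The quartic part of $W$ is $c_1(x^4+y^4)+c_2x^2y^2$, with $c_1=\alpha(3b-1)/6$ and $c_2=\alpha b$. In the oscillator basis, $d_{0,1}\propto|20\rangle\pm|02\rangle$ and $d_2=|11\rangle$.

The values $\langle x^4\rangle=\frac34,\frac{15}4,\frac{39}4$ in the lowest three levels contribute $3c_1$ to $\delta_0$ and $\delta_1$, and nothing to $\delta_2$. The expectation values of $x^2y^2$ in $s,p,d_0,d_1,d_2$ are $\frac14,\frac34,\frac74,\frac34,\frac94$. Hence $\delta_{0,1}=3c_1\pm c_2/2$ and $\delta_2=c_2$, up to $O(\alpha^2)$. With $E_{\rm rec}=\alpha/2$ this is Eq.~(\ref{eq:delta}).

For $0<\varepsilon<\delta_1$ we have $\delta_0-\delta_1<\kappa^2<\delta_0$. Thus $\kappa^2$ is bounded above and below by positive multiples of $\alpha$.

\subsection{Reduction to three channels}
The contact interaction is treated by an integral equation of the type used for anharmonic guides in Ref.~\cite{Pea:05}. After separation of the axial centre of mass, the free Hamiltonian is
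\begin{equation*}
H_0=-\partial_z^2+\sum_{i=1,2}\big[-\tfrac12\nabla_i^2+W(\bm\rho_i)\big].
\end{equation*}
Its real transverse pair eigenfunctions are denoted $\Phi_n$, with energies $E_n$. Sums over $n$ include the continuum. The total energy is $E=2E_p+\varepsilon=4+O(\alpha)$. We set $\kappa_n=\sqrt{E_n-E}$, with $\kappa_n=-i\sqrt{E-E_n}$ in open channels, and $v_n(\bm\rho)=\sqrt{2\pi}\,\Phi_n(\bm\rho,\bm\rho)$.

At small distance $r$, the wave function obeys $\Psi\to f(\bm\rho)(1/r-1/a)$. Therefore $(H_0-E)\Psi=4\pi f\delta^3(\bm r)$, which is solved by
\begin{equation}
\Psi=\Phi_p\cos qz+\sqrt{2\pi}\sum_n\Phi_n\langle v_n|f\rangle\frac{e^{-\kappa_n|z|}}{\kappa_n}.
\label{eq:Psi}
\end{equation}
Call the channels $ss$, $sp$, $pp$ and $sd_j$ low. All others are called high and satisfy $E_n\ge E+\frac12$ for small $\alpha$. Define
\begin{equation*}
\mathcal K=\lim_{z\to0}\Big[\sum_{\rm high}|v_n\rangle\langle v_n|\frac{e^{-\kappa_n|z|}}{\kappa_n}-\frac1{|z|}\Big].
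\end{equation*}
The low-channel amplitudes at $z=0$ are $\psi_n=\delta_{np}+\sqrt{2\pi}\langle v_n|f\rangle/\kappa_n$. Equating the regular part of Eq.~(\ref{eq:Psi}) to $-f/a$ gives
\begin{equation*}
(1/a+\mathcal K)f=-(2\pi)^{-1/2}\sum_{\rm low}\psi_nv_n .
\end{equation*}
Solving for $f$ and projecting onto $v_m$ yields
\begin{gather}
\kappa_m(\psi_m-\delta_{mp})+\sum_{\rm low}R_{mn}\psi_n=0,\label{eq:channels}\\
R_{mn}=\langle v_m|(1/a+\mathcal K)^{-1}|v_n\rangle .\nonumber
\end{gather}
The operator $\mathcal K$ is real, symmetric and invariant under $C_{4v}$. The $A_1$ block of Eq.~(\ref{eq:channels}) is Eq.~(\ref{eq:three}).

\subsection{Controlling the high channels}
Let $K_u(\bm\rho,\bm\rho')$ be the kernel of $\exp[-u(-\frac12\nabla^2+W)]$, and let $T_u$ be the operator with kernel $K_u^2$. Then $2\pi T_u=\sum_ne^{-uE_n}|v_n\rangle\langle v_n|$. Write $T_u^>$ for the part of $T_u$ due to high channels. The identities
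\begin{align*}
\frac{e^{-\kappa|z|}}{\kappa}&=\int_0^\infty\!\frac{du}{\sqrt{\pi u}}\,e^{-u\kappa^2-z^2/4u},\\
\frac1{|z|}&=\int_0^\infty\!\frac{du}{\sqrt{4\pi u^3}}\,e^{-z^2/4u}
\end{align*}
give
\begin{equation}
\mathcal K=\int_0^\infty\!\frac{du}{\sqrt{4\pi u^3}}\big[4\pi u\,e^{uE}\,T_u^>-1\big].
\label{eq:heat}
\end{equation}
Three properties follow, uniformly for small $\alpha$ and $0<\varepsilon<\delta_1$.

(i) \emph{Upper bound.} Since $W\ge0$, we have $0\le K_u\le K_u^0$, where $K_u^0$ is the free kernel. The function $4\pi u(K_u^0)^2$ is the kernel of $e^{u\nabla^2/4}$. Hence, as operators,
\begin{equation*}
0\le4\pi uT_u^>\le4\pi uT_u\le1 .
\end{equation*}
For $u\ge1$, moreover, $T_u^>\le e^{-(u-1)(E+1/2)}T_1$. Inserting these bounds in Eq.~(\ref{eq:heat}) gives $\mathcal K\le C$ and $\|\partial_E\mathcal K\|\le C$. For small negative $a$ it follows that $1+a\mathcal K\ge\frac12$. Thus $R$ exists, is continuous in $a$, and obeys $\partial_\varepsilon R=O(a^2)$.

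(ii) \emph{Convergence.} By the Feynman-Kac formula, $K_u/K_u^0$ is the average of $\exp(-\int_0^uW)$ over Brownian bridges. With $1-e^{-x}\le x$ and Eq.~(\ref{eq:Wbound}), this implies for $u\le1$
\begin{equation*}
0\le(K_u^0)^2-K_u^2\le Cu\,(1+\rho^4+\rho'^4)(K_u^0)^2 .
\end{equation*}
For any low-channel function $v$, therefore,
\begin{equation*}
\|(4\pi uT_u-1)v\|\le Cu\big(\|\nabla^2v\|+\|(1+\rho^4)v\|\big)\le Cu .
\end{equation*}
Including $e^{uE}$ and removing the finitely many low channels changes this by $O(u)$. Applied to $v$, the integrand of Eq.~(\ref{eq:heat}) is thus bounded by $Cu^{-1/2}$ for $u\le1$, and by $Cu^{-3/2}$ for $u\ge1$. At fixed $u$ it tends to its harmonic value as $\alpha\to0$, again by Eq.~(\ref{eq:Wbound}) and the Feynman-Kac formula. By dominated convergence, $\mathcal Kv$ tends in norm to its harmonic value.

(iii) \emph{Harmonic limit.} With $\xi=2\rho^2$, the $A_1$ functions become
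\begin{equation*}
v_s=\sqrt{\frac2\pi}\,e^{-\xi/2},\quad
v_p=\frac{\xi}{\sqrt2}\,v_s,\quad
v_d=\frac{2-\xi}{\sqrt2}\,v_s .
\end{equation*}
Their overlaps $I_{mn}=\langle v_m|v_n\rangle$ are moments of $e^{-\xi}d\xi$:
\begin{equation*}
I_{ss}=I_{pp}=I_{dd}=1,\quad I_{sp}=I_{sd}=\frac1{\sqrt2},\quad I_{pd}=0 .
\end{equation*}
These functions lie in the span of the two lowest rotationally symmetric centre-of-mass states. The relative states that are nonzero at contact are spaced by $2$, and each has density $1/2\pi$ there. For either centre-of-mass state, the high channels therefore have $\kappa_n^2=2,4,6,\dots$, each with unit weight. On this span $\mathcal K$ is the number \cite{Ols:98}
\begin{equation*}
\zeta_0=\lim_{z\to0}\Big[\sum_{j\ge1}\frac{e^{-\sqrt{2j}|z|}}{\sqrt{2j}}-\frac1{|z|}\Big]=\frac{\zeta(1/2)}{\sqrt2}\approx-1.033 .
\end{equation*}

We insert (i)--(iii) in the identity
\begin{equation*}
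(1/a+\mathcal K)^{-1}=a-a^2\mathcal K+a^3\mathcal K(1+a\mathcal K)^{-1}\mathcal K .
\end{equation*}
The true overlaps differ from $I_{mn}$ by $O(\alpha)=O(\kappa^2)$. Uniformly for $-2\kappa\le a\le-\kappa/2$, we obtain
\begin{equation}
R_{mn}=(a-\zeta_0a^2)\,I_{mn}+o(\kappa^2).
\label{eq:R}
\end{equation}

\subsection{Position and width of the zero}
By Eq.~(\ref{eq:R}), $R_{sp}$ and $R_{sd}$ are nonzero on this interval, their ratio tends to one, and $R_{dp}=o(\kappa^2)$. Hence
\begin{equation*}
N/R_{sp}=\kappa+a-\zeta_0a^2+o(\kappa^2).
\end{equation*}
At $\varepsilon=\varepsilon_*$ this real continuous function is negative for $a=-2\kappa_*$ and positive for $a=-\kappa_*/2$. It therefore has an exact zero, located at $a_*=-\kappa_*+\zeta_0\kappa_*^2+o(\kappa_*^2)$. This is Eq.~(\ref{eq:magic}).

The denominator does not vanish: $\mathrm{Im}\,D=0$ requires $\kappa+R_{dd}=0$, and then $D=-R_{sd}^2\ne0$. Thus $\psi_s=0$ at $a_*$. All other exits from the $p$-shell are closed or forbidden by symmetry, which proves the central result. The first row of Eq.~(\ref{eq:three}) also gives $\psi_d/\psi_p=-R_{sp}/R_{sd}\to-1$.

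Now fix $a=a_*$, let $\varepsilon-\varepsilon_*=O(\kappa_*^3)$, and put $\gamma=-(\varepsilon-\varepsilon_*)/2\kappa_*$. Since $\partial_\varepsilon\kappa=-1/2\kappa$ while $\partial_\varepsilon R=O(\kappa_*^2)$,
\begin{equation*}
N=-\frac{\kappa_*\gamma}{\sqrt2}\,[1+o(1)],\quad
D=-iQ\gamma-\frac{\kappa_*^2}{2}+o(\kappa_*^2).
\end{equation*}
Furthermore, $\psi_s/\psi_p=O(\kappa_*)$ and
\begin{equation*}
\psi_d/\psi_p=[R_{sd}R_{sp}-(R_{ss}-iQ)R_{dp}]/D=O(1),
\end{equation*}
so that $G=-\kappa_*+O(\kappa_*^2)$. With $Q\to\sqrt2$, Eq.~(\ref{eq:P}) reduces to Eq.~(\ref{eq:line}). Far from the zero, where $|\kappa+a|\gg a^2$, one has instead $|N/D|\simeq|a|/2$ and $G\simeq a$. This gives the reference value $P\simeq\sqrt2\,q$ for $q\ll|a|$.

In the $B_1$ sector, both $v_p$ and $v_d$ tend to $\sqrt2(x^2-y^2)v_s$. In the $B_2$ sector both tend to $2\sqrt2\,xy\,v_s$. These functions have squared norm $\frac12$, so all entries of $R$ are $a/2$ to leading order. Eliminating the closed channel, with $\kappa_j=\sqrt{\delta_j-\varepsilon}$, gives
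\begin{equation*}
1/G_j\simeq1/\kappa_j-2/\kappa_*\qquad(j=1,2).
\end{equation*}
Both sectors are thus also strongly interacting for $q\ll\kappa_*$.

\subsection{Relaxation of a degenerate gas}
The condition $E_F\ll w$ implies $q\ll\kappa_*$. The atoms are then impenetrable to leading order, and their axial motion is that of spinless fermions with Fermi momentum $q_F=\pi n$ \cite{Gir:07}. We take $k_BT\ll E_F$.

In a tube of length $L$, two atoms with relative momentum $q=|q_1-q_2|/2$ meet at the rate $2q/L$. One of their sixteen spin-orbital states, the $A_1$ singlet, can relax, and each event removes two atoms. Hence $1/\tau=n\langle qP\rangle/8$.

The ratio $\chi=q/q_F$ has the density $2(1-\chi)$ on $[0,1]$. Its second, fourth and sixth moments are $\frac16$, $\frac1{15}$ and $\frac1{28}$. With $P=\sqrt2\,q$ one finds $1/\tau_0=\sqrt2\,q_F^3/48\pi=E_F^{3/2}/12\pi$. With Eq.~(\ref{eq:line}),
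\begin{equation*}
\frac{\tau_0}{\tau}=\frac{\langle q^2(q^2-\varepsilon_*)^2\rangle}{w^2\langle q^2\rangle}.
\end{equation*}
This is minimal at $\varepsilon_*=\frac25q_F^2=\frac45E_F$, where it equals
\begin{equation*}
\Big(\frac3{14}-\frac4{25}\Big)\frac{q_F^4}{w^2}=\frac{38}{175}\frac{E_F^2}{w^2}.
\end{equation*}
Equation~(\ref{eq:tau}) follows.

\subsection{Tunneling between tubes}
This section uses ordinary tight-binding order counting and does not determine prefactors. In the periodic potential, Eq.~(\ref{eq:channels}) holds for pairs of Bloch states. Denote the set of $pp$ channels by $\mathcal P$ and the other low channels by $\mathcal L$. Then
\begin{equation*}
\psi_{\mathcal L}=-(\kappa_{\mathcal L}+R_{\mathcal{LL}})^{-1}R_{\mathcal{LP}}\,\psi_{\mathcal P}.
\end{equation*}
For decoupled tubes, the matrix to be inverted is block diagonal in the Wannier basis. The on-site $A_1$ block has determinant $D\ne0$. The $B$ blocks are $\kappa_j-\kappa_*/2$ to leading order, which is nonzero at low energy if $b\ne3/4$. The $sp$ blocks have a nonzero imaginary part, and all remaining blocks equal $\kappa_n\ne0$. The inverse is therefore bounded by a power of $1/\alpha$.

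Coupling the tubes changes $\kappa_{\mathcal L}$ and $R$ by terms that require barrier penetration. These are at most of first order in the exponentially small quantity $t$, so the expansion of the inverse is regular. At $(a_*,\varepsilon_*)$ the open components of $\psi_{\mathcal L}$ vanish in zeroth order. They are hence of order $t\,\|\psi_{\mathcal P}\|$, and the loss is of order $t^2$, up to powers of $\alpha$. The dispersion of the $p$-bands shifts $\varepsilon$ by $O(t)$, which also enters Eq.~(\ref{eq:line}) quadratically. No expansion is made within $\mathcal P$, so the estimate covers all quasi-momenta.

\end{document}
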